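\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ghd}{Ghd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\sfli}{sfli}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PGFdim}{\operatorname{PGF\text{-}dim}}
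\newcommand{\PGFcd}{\widetilde{\Gcd}}
\newcommand{\alephm}{\aleph_m}

\begin{document}

\title[The PGF-dimension of Gorenstein flat modules]
{An elementary proof of the PGF-dimension bound for
$\alephm$-presented Gorenstein flat modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stergiopoulou has shown that, over any ring, an $\alephm$-presented Gorenstein
flat module has a resolution of length $m+1$ by projectively coresolved
Gorenstein flat (PGF) modules, and has deduced the inequality
$\Gcd_kG\le\Ghd_kG+m+1$ for groups of cardinality at most $\alephm$. We give a
short proof of the theorem on modules, in which the bound is read off from a
mapping cone. The proof uses only classical facts about flat modules. In
particular, it does not need the theorem of
\v{S}aroch--\v{S}\v{t}ov\'i\v{c}ek that Gorenstein flat modules are closed under
extensions. It also applies to every Gorenstein flat module with a finite
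resolution by pure-projective modules, whatever its cardinality.
\end{abstract}

\subjclass[2020]{Primary 16E10; Secondary 18G25, 20J05}
\keywords{Gorenstein flat module, PGF module, pure-projective module,
Gorenstein homological dimension}
\maketitle

\section{Introduction}

Bieri's inequality $\cd_kG\le\hd_kG+1$, for a countable group $G$ and a
commutative ring $k$ (see \cite[Theorem~4.6]{Bieri}), reflects a property of
flat modules: by the work of Jensen and Osofsky \cite{Jen,Oso}, a flat module
with at most $\alephm$ generators and relations has projective dimension at most
$m+1$. Stergiopoulou \cite{St} recently found the Gorenstein counterparts of
both statements. The purpose of this paper is to prove them more simply.

Modules are left modules over an associative unital ring $R$, unless we say
otherwise, and $m$ is a nonnegative integer. We write $\Gpd_R$, $\Gfd_R$ and
$\PGFdim_R$ for the dimensions defined by Gorenstein projective, Gorenstein flat
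and projectively coresolved Gorenstein flat (PGF) resolutions. Their values on
the trivial $kG$-module $k$ are denoted by $\Gcd_kG$, $\Ghd_kG$ and $\PGFcd_kG$.
The following three statements are the main results of \cite{St}.

\begin{introtheorem}\label{theoA}
If $M$ is an $\alephm$-presented Gorenstein flat module over any ring $R$, then
\[
\PGFdim_RM\;\le\;m+1 .
\]
Consequently, $\Gpd_RM\le m+1$.
\end{introtheorem}

\begin{introtheorem}\label{theoB}
For every commutative ring $k$ and every group $G$ with $|G|\le\alephm$,
\[
\Gcd_kG\;\le\;\PGFcd_kG\;\le\;\Ghd_kG+m+1 .
\]
\end{introtheorem}

\begin{introcorollary}\label{corC}
If $G$ is countable and the supremum $\sfli k$ of the flat dimensions of the
injective $k$-modules is finite, then $\Ghd_kG\le\Gcd_kG\le\Ghd_kG+1$.
\end{introcorollary}

When the ring itself has cardinality at most $\alephm$, Theorem~\ref{theoA}
follows from a result of Dalezios--Emmanouil \cite[Proposition~15]{DE}; see
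\cite[Remark~4.6]{St}, and \cite[Section~4]{EGR} for an application to virtually
soluble groups. For a general ring, the proof in \cite{St} constructs a
coresolution of $M$ by $\alephm$-presented flat modules, extracting each term
from a large direct system. To continue the construction, one has to know that
each cokernel is again Gorenstein flat. This rests on a criterion of Bennis
\cite{Ben} and on the closure of Gorenstein flat modules under extensions, a deep
theorem of \v{S}aroch--\v{S}\v{t}ov\'i\v{c}ek \cite[Corollary~4.12]{SS}. The
bound is then obtained from the theory of strongly $n$-PGF modules and the
general properties of the PGF-dimension.

Our proof needs no small coresolution. We embed $M$ in a single flat module $F$,
of arbitrary size, so that $F/M$ is PGF. Since $M$ has a resolution of length
$m+1$ by pure-projective modules, the embedding lifts to a map of projective
resolutions which vanishes above degree $m+1$. The cone of this map resolves
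$F/M$ and is a direct sum in high degrees. Hence the $(m+1)$-st syzygy of $M$ is
a direct summand of a PGF module, and the bound follows.

This cone argument (see Theorem~\ref{theo:cone}) is our contribution. Its two
ingredients are known. The pure-projective resolution goes back to
Kie{\l}pi\'nski--Simson and Gruson--Jensen \cite{KiS,GJ}. The embedding is part
of \cite[Theorem~4.11]{SS} and comes from Neeman's work on complexes of flat
modules \cite{Nee}. We include short proofs of both. As a result, the inequality
$\PGFdim_RM\le m+1$ depends only on the Govorov--Lazard theorem, Osofsky's bound
for direct limits and the basic properties of purity. Theorems of Gorenstein
homological algebra are quoted only for the passage to $\Gpd_R$ and to groups,
where they are used just as in \cite{St}.

Section~\ref{sec:prelim} fixes the terminology, states the classical results we
use and constructs the pure-projective resolution. The embedding is obtained in
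Section~\ref{sec:step}. We prove Theorem~\ref{theoA} in Section~\ref{sec:cone}
and the statements on groups in Section~\ref{sec:groups}.

\section{Preliminaries}\label{sec:prelim}

Differentials lower degrees, and $Z_i\mathbf X=\ker(X_i\to X_{i-1})$. The
\emph{cone} of a chain map $f:\mathbf A\to\mathbf X$ has terms
$X_i\oplus A_{i-1}$ and differential
$(x,a)\mapsto(\partial x+f(a),-\partial a)$; it contains $\mathbf X$ as a
subcomplex. The $i$-th \emph{syzygy} of a projective resolution $\mathbf P$ is
$\Omega_i\mathbf P=\coker(P_{i+1}\to P_i)$, for $i\ge0$.

\subsection{Gorenstein flat and PGF modules}

A complex $\mathbf X$ of flat modules is \emph{$F$-totally acyclic} if
$\mathbf X$ is acyclic and so is $I\otimes_R\mathbf X$ for each injective right
module $I$. The \emph{Gorenstein flat} modules are those isomorphic to
$Z_0\mathbf X$ for such a complex. If the terms of $\mathbf X$ can be taken
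projective, the module is called \emph{PGF} \cite{SS}. The inequality
$\PGFdim_RM\le n$ means that there is an exact sequence
$0\to V_n\to\cdots\to V_0\to M\to0$ with every $V_i$ PGF.

It is immediate from the definition that projective modules and direct sums of
PGF modules are PGF. We need one more observation of this kind.

\begin{lemma}\label{lem:syz}
If $\mathbf D$ is a projective resolution of a PGF module $N$, then every
$\Omega_i\mathbf D$ is PGF.
\end{lemma}

\begin{proof}
Write $N=Z_0\mathbf Q$, with $\mathbf Q$ an $F$-totally acyclic complex of
projectives. For an injective right module $I$, the acyclicity of
$I\otimes_R\mathbf Q$ says that $\Tor_i^R(I,N)=0$ for $i>0$ and that
$0\to I\otimes_RN\to I\otimes_RQ_0\to I\otimes_RQ_{-1}\to\cdots$ is exact. So
the spliced complex $\cdots\to D_1\to D_0\to Q_0\to Q_{-1}\to\cdots$ is
$F$-totally acyclic too.
\end{proof}

\subsection{Flat modules and purity}

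A short exact sequence is \emph{pure} if it stays exact under $\Hom_R(C,-)$ for
all finitely presented modules $C$ or, equivalently, under $L\otimes_R-$ for all
right modules $L$. A module $E$ is \emph{pure-projective} if it is a direct
summand of a direct sum of finitely presented modules; then $\Hom_R(E,-)$ is
exact on pure sequences. The following classical facts hold over every ring.

\begin{enumerate}
\item[(F1)] Direct limits of projective modules are flat, and every map from a
finitely presented module to a flat module factors through a finitely generated
free module (Govorov--Lazard; see \cite[\S4]{Lam}).
\item[(F2)] An exact sequence $0\to B'\to B\to B''\to0$ with $B$ flat is pure if
and only if $B''$ is flat, and then $B'$ is flat as well (see \cite[\S4]{Lam}).
Thus a projective resolution of a flat module is spliced from pure sequences.
\item[(F3)] A direct limit of projective modules over a directed set of
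cardinality at most $\alephm$ has projective dimension at most $m+1$
(Osofsky \cite[\S2]{Oso}).
\end{enumerate}

\subsection{A cardinality lemma}

A module is \emph{$\alephm$-presented} if it can be defined by at most $\alephm$
generators and at most $\alephm$ relations. This hypothesis enters only through
the next lemma (cf.\ \cite{KiS,GJ}), which we reduce to (F3) by the usual passage
to an endomorphism ring.

\begin{lemma}\label{lem:card}
For every $\alephm$-presented module $M$ there is an exact sequence
\[
0\to E_{m+1}\to\cdots\to E_0\to M\to0
\]
in which all $E_i$ are pure-projective.
\end{lemma}

\begin{proof}
The finite parts of a presentation of $M$ give $M=\varinjlim_{j\in J}M_j$, with
each $M_j$ finitely presented and $|J|\le\alephm$. Put $U=\bigoplus_jM_j$ and
$S=\End_R(U)^{\mathrm{op}}$, so that $U$ is an $(R,S)$-bimodule. Since $M_j$ is a
direct summand of $U$, the $S$-module $T_j=\Hom_R(U,M_j)$ is projective and the
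natural evaluation map $U\otimes_ST_j\to M_j$ is bijective. Hence
$T=\varinjlim_jT_j$ is a flat $S$-module with $U\otimes_ST\cong M$. By (F3), $T$
has a projective resolution of length $m+1$. As $T$ is flat, the functor
$U\otimes_S-$ turns it into a resolution of $M$. The terms of the latter are
direct summands of direct sums of copies of $U$, so they are pure-projective.
\end{proof}

\section{The approximation step}\label{sec:step}

The following lemma is a form of a result of Neeman \cite{Nee}; see also
\cite{ET}, where that result is applied to acyclic complexes of flat modules. We
prove it by the small object argument, attaching complexes of finitely generated
free modules of the kind used in \cite{Nee}.

\begin{lemma}\label{lem:embed}
Every complex $\mathbf X$ of flat modules is a subcomplex of a complex
$\mathbf W$ such that $\mathbf W/\mathbf X$ has free terms and
$\Hom_R(C,\mathbf W)$ is acyclic for all finitely presented modules~$C$.
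\end{lemma}

\begin{proof}
Let $C$ be finitely presented and let $g:C\to X_i$ be a cycle of
$\Hom_R(C,\mathbf X)$, that is, $\partial g=0$. There is a commutative diagram
\[
\begin{CD}
C @>{a}>> A_i @>>> A_{i-1} @>>> A_{i-2} @>>> \cdots\\
@| @VV{f_i}V @VV{f_{i-1}}V @VV{f_{i-2}}V @.\\
C @>{g}>> X_i @>{\partial}>> X_{i-1} @>{\partial}>> X_{i-2} @>>> \cdots
\end{CD}
\]
whose top row is a complex with all $A_j$ finitely generated free. Indeed, (F1)
gives a factorization $g=f_ia$. The map $\partial f_i$ vanishes on the image of
$a$, so it induces a map from the finitely presented module $\coker a$ to
$X_{i-1}$. By (F1), this factors through a finitely generated free module
$A_{i-1}$. Repeat with $A_i\to A_{i-1}$ in place of $a$, and so on. Setting
$A_j=0$ for $j>i$, we obtain a chain map $\mathbf A^g\to\mathbf X$ which carries
the cycle $a$ of $\Hom_R(C,\mathbf A^g)$ to $g$.

Do this for all $i$ and $g$, with $C$ running over a set of representatives of
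the finitely presented modules, and let $\mathbf X'$ be the cone of
$\bigoplus_g\mathbf A^g\to\mathbf X$. Each term of $\mathbf X'$ is the direct sum
of the corresponding term of $\mathbf X$ and a free module, so it is flat. Each
cycle $g$ becomes the boundary of $(0,a)$ in $\Hom_R(C,\mathbf X')$.

Let $\mathbf W$ be the union of the chain
$\mathbf X\subseteq\mathbf X'\subseteq\mathbf X''\subseteq\cdots$ obtained by
iteration. The terms of $\mathbf W/\mathbf X$ are free. Since $C$ is finitely
generated, any cycle of $\Hom_R(C,\mathbf W)$ takes its values in one member of
the chain, and so it is a boundary in the next one.
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem~4.11]{SS}}]\label{prop:embed}
For every Gorenstein flat module $M$ there is an exact sequence
$0\to M\to F\to N\to0$ with $F$ flat and $N$ PGF.
\end{proposition}

\begin{proof}
Write $M=Z_0\mathbf X$ with $\mathbf X$ $F$-totally acyclic, and take $\mathbf W$
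as in Lemma~\ref{lem:embed}. The sequence
\[
0\to\mathbf X\to\mathbf W\to\mathbf W/\mathbf X\to0
\]
splits in each degree, so the terms of $\mathbf W$ are flat. The acyclicity of
the complexes $\Hom_R(C,\mathbf W)$ says that the sequences
$0\to Z_i\mathbf W\to W_i\to Z_{i-1}\mathbf W\to0$ are exact (take $C=R$) and
pure. Therefore $\mathbf W$ is $F$-totally acyclic, and $F=Z_0\mathbf W$ is flat
by (F2). By the long exact homology sequences, the complex of free modules
$\mathbf W/\mathbf X$ is $F$-totally acyclic as well, so
$N=Z_0(\mathbf W/\mathbf X)$ is PGF. Finally, $0\to M\to F\to N\to0$ is exact
because $\mathbf X$ is acyclic.
\end{proof}

\section{A mapping cone and the proof of
Theorem~\texorpdfstring{\ref{theoA}}{A}}\label{sec:cone}

\begin{theorem}\label{theo:cone}
Let $M$ be a Gorenstein flat module and $n\ge1$. If there is an exact sequence
$0\to E_n\to\cdots\to E_0\to M\to0$ with all $E_i$ pure-projective, then
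$\PGFdim_RM\le n$.
\end{theorem}

\begin{proof}
Let $\mathbf E$ denote the given resolution, with $E_i=0$ for $i>n$. Take
$0\to M\xrightarrow{u}F\to N\to0$ as in Proposition~\ref{prop:embed}, and choose
projective resolutions $\mathbf P$ of $M$ and $\mathbf Q$ of $F$. The identity of
$M$ lifts to a chain map $\mathbf P\to\mathbf E$. By (F2), the augmented complex
$\mathbf Q\to F\to0$ stays exact under every $\Hom_R(E_i,-)$, so $u$ lifts,
degree by degree, to a chain map $\mathbf E\to\mathbf Q$. The composite
\[
\varphi:\mathbf P\longrightarrow\mathbf E\longrightarrow\mathbf Q
\]
is a lift of $u$ with $\varphi_{n+1}=0$.

Since $u$ is injective with cokernel $N$, the cone $\mathbf D$ of $\varphi$ is a
projective resolution of $N$. Since $\varphi_{n+1}=0$, its differential
\[
D_{n+2}=Q_{n+2}\oplus P_{n+1}\longrightarrow Q_{n+1}\oplus P_n=D_{n+1}
\]
is diagonal. Taking cokernels gives
\begin{equation}\label{eq:split}
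\Omega_{n+1}\mathbf D\;\cong\;\Omega_{n+1}\mathbf Q\oplus\Omega_n\mathbf P ,
\end{equation}
and this module is PGF by Lemma~\ref{lem:syz}.

We finish with Eilenberg's swindle. Let $V$ be the direct sum of a countably
infinite family of copies of the module \eqref{eq:split}. Then $V$ is PGF and
$\Omega_n\mathbf P\oplus V\cong V$. Adding the identity of $V$ to the inclusion
$\Omega_n\mathbf P\to P_{n-1}$, we obtain a resolution
\[
0\to\Omega_n\mathbf P\oplus V\to P_{n-1}\oplus V\to P_{n-2}\to\cdots\to P_0
\to M\to0
\]
of length $n$ by PGF modules. (For $n=1$ it reads
$0\to\Omega_1\mathbf P\oplus V\to P_0\oplus V\to M\to0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoA}]
By Lemma~\ref{lem:card}, Theorem~\ref{theo:cone} applies with $n=m+1$ and gives
$\PGFdim_RM\le m+1$. The bound on $\Gpd_RM$ follows because PGF modules are
Gorenstein projective over every ring \cite[Theorem~4.4]{SS}.
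\end{proof}

\begin{remark}
The derivation of \eqref{eq:split} is also valid for $n=0$, where it shows that a
pure-projective Gorenstein flat module is a direct summand of a PGF module. If
one invokes the closure of PGF modules under direct summands
\cite[Theorem~4.9]{SS}, such a module is therefore PGF; the finitely presented
case is \cite[Theorem~A]{St2}. Together with Theorem~\ref{theo:cone}, this shows
that the PGF-dimension of a Gorenstein flat module never exceeds its
pure-projective dimension.
\end{remark}

\section{Groups}\label{sec:groups}

For completeness, we recall from \cite{St} how the results on groups follow. The
deduction uses a standard property of the Gorenstein flat dimension, valid over
any ring: if $\Gfd_RM\le d$ and $\mathbf P$ is a projective resolution of $M$,
then $\Omega_d\mathbf P$ is Gorenstein flat (see \cite[Theorem~2.8]{Ben} and
\cite[Corollary~4.12]{SS}).

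\begin{proof}[Proof of Theorem~\ref{theoB}]
The first inequality holds since PGF modules are Gorenstein projective. For the
second, suppose that $d=\Ghd_kG$ is finite, and let $\mathbf B$ be the bar
resolution of $k$ over $kG$. Its term $B_i$ is free of rank $|G|^i\le\alephm$, so
the Gorenstein flat module $\Omega_d\mathbf B=\coker(B_{d+1}\to B_d)$ is
$\alephm$-presented. By Theorem~\ref{theoA}, it has a PGF resolution of length
$m+1$. Splicing this with
$0\to\Omega_d\mathbf B\to B_{d-1}\to\cdots\to B_0\to k\to0$ gives a PGF
resolution of $k$ of length $d+m+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The upper bound is the case $m=0$ of Theorem~\ref{theoB}. The lower bound is due
to Kaperonis--Stergiopoulou \cite[Theorem~3.10]{KS}, who proved that
$\Ghd_kG\le\Gcd_kG$ for all groups $G$ when $\sfli k<\infty$.
\end{proof}

\end{document}
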